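\documentclass[11pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sout}{\operatorname{SOut}}
\newcommand{\Saut}{\operatorname{SAut}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\lk}{\operatorname{lk}}

\newtheorem{thmspecial}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{step}{Step}

\begin{document}

\title[Indicability and property (T) for $\Out(A_\Gamma)$]{A short proof of Sale's criteria for virtual indicability and property (T) of $\Out(A_\Gamma)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

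\begin{abstract}
Sale found a condition on a graph that makes the automorphism group of its right-angled Artin group virtually indicable. He used it to decide when the outer automorphism group has property~(T), for graphs with no separating intersection of links. We give short proofs of both theorems. The map to $\Z$ is a weighted sum of conjugating elements, and is defined on the whole group generated by transvections and partial conjugations. Property~(T) follows from three identities among the generators.
\end{abstract}

\maketitle

\section{Introduction}

A countable group has Kazhdan's property~(T) exactly when all of its isometric actions on real Hilbert spaces have bounded orbits. A common way for this to fail is for the group to be \emph{virtually indicable}, meaning that some subgroup of finite index maps onto $\Z$. We are concerned with these two properties for the outer automorphism groups of right-angled Artin groups, a family that includes $\GL(n,\Z)$ and $\Out(F_n)$.

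Let $\Gamma$ be a finite simplicial graph. The right-angled Artin group $A_\Gamma$ is generated by the vertices of $\Gamma$, subject to the relations that adjacent vertices commute. Write $\lk(v)$ for the set of neighbours of $v$, and put $\st(v)=\lk(v)\cup\{v\}$. We say $v$ \emph{dominates} $u$, written $u\leq v$, if $\lk(u)\subseteq\st(v)$. A \emph{$v$--component} is a connected component of $\Gamma\setminus\st(v)$. If $S$ is a set of vertices and $S\setminus\st(v)$ is a union of $v$--components, there is an automorphism $\pi^v_S$ that sends each $s\in S$ to $v^{-1}sv$ and fixes the other vertices.

Two conditions on $\Gamma$ are relevant. The first is due to Aramayona and Mart\'inez-P\'erez \cite{AM} and the second to Sale \cite{Sale}, whose labels we keep.
\begin{itemize}
\item[(A1)] Whenever $u\leq v$ and $u\neq v$, some vertex $w\notin\{u,v\}$ satisfies $u\leq w\leq v$.
\item[(A2$'$)] For each vertex $x$ and each $x$--component $C$, some non-zero power of $\pi^x_C$ lies in the subgroup of $\Out(A_\Gamma)$ generated by
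\[
\{\pi^x_D \mid \text{$D$ is a $y$--component for some $y\leq x$, $y\neq x$}\}.
\]
\end{itemize}
(The automorphisms $\pi^x_D$ are defined, by Lemma~\ref{lem:components}.) It is shown in \cite{AM} that the failure of (A1) gives virtual indicability. The first main theorem of \cite{Sale} says that so does the failure of (A2$'$). We prove it in a slightly stronger form, which names the finite-index subgroup: it is the group $\Sout^0(A_\Gamma)$ generated by transvections and partial conjugations.

\begin{thmspecial}\label{thm:indicable}
If $\Gamma$ does not satisfy \textup{(A2$'$)}, then $\Sout^0(A_\Gamma)$ maps onto $\Z$. In particular, $\Out(A_\Gamma)$ and $\Aut(A_\Gamma)$ are virtually indicable.
\end{thmspecial}

The graph has a \emph{separating intersection of links} (SIL) if there are distinct non-adjacent vertices $v,w$ such that some component of $\Gamma\setminus(\lk(v)\cap\lk(w))$ contains neither of them. The second main theorem of \cite{Sale} is the following.

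\begin{thmspecial}[Sale]\label{thm:T}
For a graph $\Gamma$ with no SIL, the group $\Out(A_\Gamma)$ has property~\textup{(T)} exactly when $\Gamma$ satisfies \textup{(A1)} and \textup{(A2$'$)}.
\end{thmspecial}

For Theorem~\ref{thm:indicable}, suppose (A2$'$) fails at $x$. Killing part of $\lk(x)$ turns $A_\Gamma$ into a free product, and our automorphisms send each factor, with one exception, to a conjugate of itself. The conjugating elements give crossed homomorphisms. The failure of (A2$'$) provides a linear combination of these that is a non-zero homomorphism to $\Z$.

For Theorem~\ref{thm:T}, let $\Out(A_\Gamma)$ act on a Hilbert space. Some transvections lie in a copy of $\SL(n,\Z)$ or $\SL(n,\Z)\ltimes\Z^n$ with $n\geq3$, and so have bounded orbits. Under (A1) and (A2$'$), three identities pass this on to all transvections and partial conjugations. When there is no SIL, this is enough to bound the orbits of the whole group.

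\subsection{Relation to earlier work}

The only previous proofs of the two theorems that we know of are those in \cite{Sale}. There, virtual indicability is obtained from a sequence of projection and restriction maps, which differs between two cases, followed by a study of the action on the homology of a double cover. Property~(T) is obtained from generators for the Torelli subgroup, a presentation of the image in $\GL(n,\Z)$, and a criterion from \cite{AM} for block triangular groups. Of all this we retain a single projection map. Our outside inputs are the Laurence--Servatius generators, the fact that $\SL(2,\Z)$ is virtually free, and the textbook facts on property~(T) listed in Section~\ref{sec:T}.

Several of the ideas used below are not new. The translation of (A2$'$) into linear algebra is Sale's, and our balanced weights correspond to the orthogonal complement used in \cite[\S5]{Sale}. Projection maps go back to \cite{CCV}. When $x$ dominates no other vertex, a map to $\Z$ was built in \cite{AM} by checking the relators of Day's presentation \cite{Day}. The identities in Lemma~\ref{lem:relations} are standard (see \cite{Day}), and similar ones are used in \cite{AM} to control abelianisations. Lemma~\ref{lem:noSIL} collects known facts \cite{CRSV,GPR,Sale}, and Lemma~\ref{lem:faithful} is a direct proof of the case of Sale's splitting result that we need. The use of bounded generation to prove property~(T) is due to Shalom \cite{Shalom}.

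\subsection*{Paper structure}

Section~\ref{sec:prelims} contains the elementary facts about generators. Theorem~\ref{thm:indicable} is proved in Section~\ref{sec:indicable}, and Theorem~\ref{thm:T} in Section~\ref{sec:T}.

\section{Generators, relations and SILs}\label{sec:prelims}

We identify a set $S$ of vertices with the subgraph it induces, and write $A_S$ for the subgroup it generates. Automorphisms are composed as functions, and we use the same symbol for an automorphism and its outer class. Domination is a preorder, and a \emph{class} will mean an equivalence class of this preorder. A set of vertices is \emph{upward closed} if it contains every vertex that dominates one of its members.

\subsection{Generators and relations}

By \cite{Laurence,Servatius}, the group $\Aut(A_\Gamma)$ is generated by the symmetries of $\Gamma$ together with the following automorphisms, each of which fixes the vertices not mentioned:
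\begin{itemize}
\item the \emph{inversions} $\iota_v\colon v\mapsto v^{-1}$;
\item the \emph{transvections} $R_u^v\colon u\mapsto uv$, for distinct vertices $u\leq v$;
\item the \emph{partial conjugations} $\pi^v_C$, for $C$ a $v$--component.
\end{itemize}
In the last two cases $v$ is the \emph{multiplier}, and $u$ or $C$ is the \emph{support}. Partial conjugations with the same multiplier $v$ commute, and their product is the inner automorphism $\pi^v_\Gamma$.

\begin{lem}\label{lem:components}
Let $y\leq x$ be distinct vertices. If $y\notin\st(x)$, then $\{y\}$ is an $x$--component. Every $x$--component different from $\{y\}$ is contained in a $y$--component. In particular, $\pi^x_{\{y\}}$ is defined, and so is $\pi^x_D$ for any union $D$ of $y$--components.
\end{lem}

\begin{proof}
The first claim holds because all neighbours of $y$ are in $\st(x)$. For the same reason, an $x$--component different from $\{y\}$ is a connected set disjoint from $\st(y)$.
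\end{proof}

\begin{lem}\label{lem:relations}
Let $R=R_a^b$ be a transvection. Let $u\leq a$ be a vertex other than $a$ and $b$, and let $D$ be a union of $a$--components with $b\notin D$. For every $k\in\Z$,
\begin{align}
(R_u^b)^k&=(R_u^a)^{-1}\,R^k\,R_u^a\,R^{-k},\label{eq:transvection}\\
(\pi^b_D)^k&=(\pi^a_D)^{-1}\,R^k\,\pi^a_D\,R^{-k},\label{eq:conjugation}\\
(\pi^b_{\{a\}})^k&=R^k\,\iota_a\,R^k\,\iota_a.\label{eq:singleton}
\end{align}
Identities \eqref{eq:conjugation} and \eqref{eq:singleton} do not require that such a vertex $u$ exists.
\end{lem}

\begin{proof}
Both $R^kR_u^aR^{-k}$ and $R_u^a(R_u^b)^k$ send $u$ to $uab^k$ and fix the other vertices. Both $R^k\pi^a_DR^{-k}$ and $\pi^a_D(\pi^b_D)^k$ send each $d\in D$ to $(ab^k)^{-1}d\,ab^k$ and fix the other vertices. Finally, $\iota_aR^k\iota_a$ sends $a$ to $b^{-k}a$ and fixes the other vertices, which gives \eqref{eq:singleton}.
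\end{proof}

Let $\Saut^0(A_\Gamma)$ be the group generated by transvections and partial conjugations, and let $\Sout^0(A_\Gamma)$ be its image in $\Out(A_\Gamma)$. Both have finite index. Indeed, the inversions and graph symmetries generate a finite group that normalises $\Saut^0(A_\Gamma)$; the only conjugate that needs attention is $\iota_aR_a^b\iota_a$, which is covered by \eqref{eq:singleton}.

\subsection{Graphs with no SIL}

Let $P$ and $T$ be the subgroups of $\Out(A_\Gamma)$ generated by the partial conjugations and by the transvections, respectively.

\begin{lem}\label{lem:noSIL}
If $\Gamma$ has no SIL, then the following hold.
\begin{enumerate}[\upshape (i)]
\item If $u,v,w$ are distinct and $u\leq v,w$, then $v$ and $w$ are adjacent.
\item The group $P$ is abelian.
\item The group $T$ normalises $P$, and so $\Sout^0(A_\Gamma)=PT$.
\end{enumerate}
\end{lem}

\begin{proof}
If $v,w$ are distinct and non-adjacent, then no set is both a $v$--component and a $w$--component. For such a set would contain neither $v$ nor $w$, and would be a component of $\Gamma\setminus(\lk(v)\cap\lk(w))$.

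(i) Suppose $v,w$ are not adjacent. Then $v\notin\lk(u)$, as $\lk(u)\subseteq\st(w)$, and likewise $w\notin\lk(u)$. By Lemma~\ref{lem:components}, $\{u\}$ is both a $v$--component and a $w$--component, which is impossible.

(ii) Consider partial conjugations $\pi^v_C$ and $\pi^w_D$. If $v,w$ are equal or adjacent, then both automorphisms fix the commuting elements $v,w$, and so they commute. Otherwise, since $\pi^v_\Gamma$ and $\pi^w_\Gamma$ are inner, it is enough to treat the case $w\notin C$ and $v\notin D$. Then $C$ misses $\st(w)$ and $D$ misses $\st(v)$, so $C$ and $D$ are equal or disjoint. They cannot be equal. Hence each automorphism fixes the support and multiplier of the other, and they commute.

(iii) Consider $R=R_a^b$ and $\pi^v_C$. The vertices $a,b$ do not lie in different $v$--components. If they did, then $\lk(a)\subseteq\st(b)$ would force $\lk(a)\subseteq\st(v)$, and (i) would make $b$ adjacent to $v$. Replacing $C$ by its complement in $\Gamma\setminus\st(v)$ inverts $\pi^v_C$ in $\Out(A_\Gamma)$, so we may assume that $a,b\notin C$. If $v\neq a$, then $R$ and $\pi^v_C$ commute, as each fixes the support and multiplier of the other. If $v=a$, then $R^{\pm1}\pi^v_CR^{\mp1}\in P$ by \eqref{eq:conjugation}.
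\end{proof}

\section{Indicability from balanced weights}\label{sec:indicable}

In this section $\Gamma$ is allowed to have SILs.

\subsection{Balanced weights}

Fix a vertex $x$, and let $\Lambda=\{v\mid v\leq x\}$. Note that $x\in\Lambda$.

\begin{defn}
A \emph{weight at $x$} is an integer-valued function $\lambda$ on the set of $x$--components. For any set $S$ of vertices, let $\lambda(S)$ be the total weight of the $x$--components contained in $S$. The weight is \emph{balanced} if $\lambda(\Gamma)=0$, and $\lambda(D)=0$ for every $y$--component $D$ with $y\in\Lambda\setminus\{x\}$.
\end{defn}

\begin{ex}
The following is modelled on an example in \cite[\S5]{Sale}. Take a cycle $v_0,\ldots,v_{11}$ and a triangle $x,y,y'$. Join $x$ to $v_0,v_3,v_6,v_9$, join $y$ to $v_0,v_6$, and join $y'$ to $v_3,v_9$. Then $\Lambda=\{x,y,y'\}$, and the $x$--components are four edges of the cycle. Each $y$--component or $y'$--component contains two consecutive ones, so the weight that alternates between $1$ and $-1$ is balanced.
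\end{ex}

\begin{lem}\label{lem:existence}
If \textup{(A2$'$)} fails at $x$, then there is a non-zero balanced weight at $x$.
\end{lem}

\begin{proof}
Let $M$ be the free abelian group on the $x$--components, and let $[S]\in M$ be the sum of those contained in $S$. The homomorphism $M\to\Out(A_\Gamma)$ given by $[C]\mapsto\pi^x_C$ kills $[\Gamma]$, and sends $[D]$ to $\pi^x_D$ for each $y$--component $D$ with $y\in\Lambda\setminus\{x\}$. So if (A2$'$) fails for $C$, then $[C]$ is outside the rational span of $[\Gamma]$ and these elements $[D]$. Choose a rational linear functional that vanishes on this span but not on $[C]$, and clear denominators.
\end{proof}

\begin{lem}\label{lem:weights}
Let $\lambda$ be a non-zero balanced weight at $x$. Then
\begin{enumerate}[\upshape (i)]
\item every $x$--component that meets $\Lambda$ has weight zero;
\item the class of $x$ is $\{x\}$.
\end{enumerate}
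\end{lem}

\begin{proof}
Both parts come from Lemma~\ref{lem:components}. A component as in (i) is a single vertex $y\in\Lambda$, and each other $x$--component lies in one $y$--component $D$. Thus $\lambda(\{y\})=\lambda(\Gamma)-\sum_D\lambda(D)=0$.

Suppose $y\neq x$ is equivalent to $x$. An $x$--component $C\neq\{y\}$ lies in a $y$--component $D\neq\{x\}$, which in turn lies in an $x$--component. So $C=D$ and $\lambda(C)=0$. Together with (i), this gives the contradiction $\lambda=0$.
\end{proof}

\subsection{Constructing the homomorphism}

Theorem~\ref{thm:indicable} is immediate from Lemma~\ref{lem:existence} and the following.

\begin{prop}\label{prop:hom}
Let $\lambda$ be a non-zero balanced weight at $x$. There is a homomorphism $f\colon\Sout^0(A_\Gamma)\to\Z$ with $f(\pi^x_C)=\lambda(C)$ for each $x$--component $C$. It vanishes on all transvections, and on all partial conjugations with multiplier other than $x$.
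\end{prop}

\begin{proof}
Let $N=\lk(x)\setminus\Lambda$, and let $C_1,\ldots,C_r$ be the $x$--components disjoint from $\Lambda$. By Lemma~\ref{lem:components}, the sets $N,\Lambda,C_1,\ldots,C_r$ partition the vertices.

\begin{step}
Passing to a free product.
\end{step}

\noindent The neighbours of a vertex of $\Lambda$ all lie in $\st(x)$. Hence every edge leaving $C_i$ ends in $N$, and the quotient of $A_\Gamma$ by the normal closure of $N$ is
\[
G=A_\Lambda\ast A_{C_1}\ast\cdots\ast A_{C_r}.
\]
For vertices $a\leq b$ we have three implications.
\begin{enumerate}[(a)]
\item If $a\notin\Lambda$ then $b\notin\Lambda$. This is transitivity.
\item If $a\in N$ then $b\in N$. Indeed, $x\in\lk(a)\subseteq\st(b)$, and $b\notin\Lambda$ by (a).
\item If $a\in C_i$ then $b\in C_i\cup N$. Indeed, $a\not\leq x$, so $a$ has a neighbour outside $\st(x)$. This neighbour lies in both $C_i$ and $\st(b)$.
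\end{enumerate}
By (b), the group $\Saut^0(A_\Gamma)$ preserves the normal closure of $N$, so it acts on $G$. Let $h\colon G\to\Z^\Lambda$ record the exponent sums of the vertices in $\Lambda$. By (a), the action descends through $h$ to an action on $\Z^\Lambda$. The only generators that could move $h(x)$ are transvections $R_x^b$ with $b\in\Lambda$, and there are none by Lemma~\ref{lem:weights}(ii). So the action fixes $h(x)$.

\begin{step}
Recording conjugators.
\end{step}

\noindent Consider the effect of the generators on the factor $A_{C_i}$ of $G$. Transvections map it onto itself, by (c), and so do partial conjugations $\pi^v_D$ with $v\in C_i\cup N$. For any other multiplier $v$, the connected set $C_i$ misses $\st(v)$, so it is contained in $D$ or disjoint from $D$. Accordingly, $\pi^v_D$ maps $A_{C_i}$ onto $v^{-1}A_{C_i}v$ or onto itself.

It follows that for each $\varphi\in\Saut^0(A_\Gamma)$ there is $g_\varphi\in G$ with
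\[
\varphi(A_{C_i})=g_\varphi^{-1}A_{C_i}\,g_\varphi .
\]
A non-trivial free factor is its own normaliser, and $h$ vanishes on $A_{C_i}$. Therefore $c_i(\varphi)=h(g_\varphi)$ does not depend on the choice of $g_\varphi$. We may take $g_{\varphi\psi}=g_\varphi\,\varphi(g_\psi)$, which gives
\begin{equation}\label{eq:cocycle}
c_i(\varphi\psi)=c_i(\varphi)+\varphi\cdot c_i(\psi).
\end{equation}
By the previous paragraph, $c_i$ vanishes on transvections, while $c_i(\pi^v_D)$ is $h(v)$ if $C_i\subseteq D$ and zero otherwise. This includes the case $v\in C_i\cup N$, where $h(v)=0$.

\begin{step}
Taking the weighted sum.
\end{step}

\noindent The map $c=\sum_i\lambda(C_i)\,c_i$ also satisfies \eqref{eq:cocycle} and vanishes on transvections. By Lemma~\ref{lem:weights}(i),
\[
c(\pi^v_D)=\lambda(D)\,h(v).
\]
If $v\notin\Lambda$ then $h(v)=0$, and if $v\in\Lambda\setminus\{x\}$ then $\lambda(D)=0$. Thus $c$ sends every generator into $\Z\,h(x)$, on which the action is trivial. It now follows from \eqref{eq:cocycle} that $c(\varphi)=f(\varphi)\,h(x)$ for a homomorphism $f\colon\Saut^0(A_\Gamma)\to\Z$ taking the stated values on generators. Finally, $f(\pi^v_\Gamma)=0$ for $v\neq x$, and $f(\pi^x_\Gamma)=\lambda(\Gamma)=0$. So $f$ kills the inner automorphisms and descends to $\Sout^0(A_\Gamma)$.
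\end{proof}

\subsection{The other obstruction}

For completeness we include a proof of the corresponding statement for (A1).

\begin{prop}[Aramayona--Mart\'inez-P\'erez \cite{AM}]\label{prop:A1}
If $\Gamma$ does not satisfy \textup{(A1)}, then $\Out(A_\Gamma)$ is virtually indicable.
\end{prop}

\begin{proof}
Let $u\leq v$ violate (A1). Then $S=\{w\mid u\leq w\}$ and $S\setminus\{u,v\}$ are upward closed, so they span $\Sout^0(A_\Gamma)$--invariant subgroups of the abelianisation of $A_\Gamma$. The action on the quotient $\Z u\oplus\Z v$ gives a homomorphism $\Sout^0(A_\Gamma)\to\SL(2,\Z)$ under which $R_u^v$ has infinite order. The image is infinite and virtually free, hence virtually indicable.
\end{proof}

\section{Property (T) from bounded orbits}\label{sec:T}

We use the following facts from \cite{BHV}.
\begin{itemize}
\item Property~(T) is inherited by quotients and by finite-index subgroups, and so a virtually indicable group does not have it \cite[Theorems~1.3.4 and~1.7.1]{BHV}.
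\item A countable group has property~(T) if and only if each of its affine isometric actions on a real Hilbert space has bounded orbits \cite[Proposition~2.2.9 and Theorem~2.12.4]{BHV}.
\item For $n\geq3$, the groups $\SL(n,\Z)$ and $\SL(n,\Z)\ltimes\Z^n$ have property~(T) \cite[\S1.4 and \S1.7]{BHV}.
\end{itemize}

\begin{lem}\label{lem:between}
Suppose $\Gamma$ satisfies \textup{(A1)}. Then no class has size two, and for distinct vertices $u\leq v$ there is a class $W$ with $|W|\geq3$ such that $u\leq w\leq v$ for all $w\in W$.
\end{lem}

\begin{proof}
Applying (A1) to two vertices of a class produces a third. If all classes between $u$ and $v$ had size one, then $\{w\mid u\leq w\leq v\}$ would be a finite poset, and two consecutive elements of a maximal chain would violate (A1).
\end{proof}

\begin{lem}\label{lem:faithful}
Suppose $\Gamma$ satisfies \textup{(A1)} and has no SIL. Then $T$ acts faithfully on the abelianisation of $A_\Gamma$.
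\end{lem}

\begin{proof}
Fix a vertex $u$. Let $\Omega=\{v\mid u\leq v\}$, with $u$ removed if its class is $\{u\}$. This set is upward closed. Since no class has size two, any two vertices of $\Omega$ dominate a member of the class of $u$ that is different from both. So $A_\Omega$ is abelian, by Lemma~\ref{lem:noSIL}(i), and the coset $uA_\Omega$ injects into the abelianisation of $A_\Gamma$. Every transvection preserves this coset. Hence a product of transvections that acts trivially on the abelianisation fixes $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
The two conditions are necessary by Proposition~\ref{prop:A1} and Theorem~\ref{thm:indicable}. Assume that they hold and that $\Gamma$ has no SIL. By Lemma~\ref{lem:faithful} we may regard $T$ as a group of integer matrices, in which $R_u^v$ is the elementary matrix with a $1$ in position $(v,u)$.

Let $\Out(A_\Gamma)$ act by affine isometries on a real Hilbert space. Call a subset of $\Out(A_\Gamma)$ \emph{bounded} if the function $g\mapsto\|g\cdot0\|$ is bounded on it, and call $g$ \emph{elliptic} if $\langle g\rangle$ is bounded. Finite sets are bounded, as are subgroups with property~(T). By the triangle inequality, so is a product of finitely many bounded sets. As $\Sout^0(A_\Gamma)=PT$ has finite index, it suffices to show that $T$ and $P$ are bounded.

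\setcounter{step}{0}
\begin{step}
Every transvection is elliptic.
\end{step}

\noindent Given $R_u^v$, take $W$ as in Lemma~\ref{lem:between}, put $n=|W|$, and choose $w\in W\setminus\{u,v\}$. The transvections $R_a^b$ with $a\in W$ and $b\in W\cup\{v\}$ generate a copy of $\SL(n,\Z)$ if $v\in W$, and of $\SL(n,\Z)\ltimes\Z^n$ otherwise. This subgroup is bounded, so $R_w^v$ is elliptic. Identity \eqref{eq:transvection}, with $R=R_w^v$, now shows that $R_u^v$ is elliptic.

\begin{step}
The group $T$ is bounded.
\end{step}

\noindent List the vertices as $v_1,v_2,\ldots$, one class at a time, so that each class comes after the other classes it dominates. The $(j,i)$--entry of a matrix in $T$ is zero unless $v_i\leq v_j$. So these matrices are block lower triangular, with a diagonal block in $\SL(|W|,\Z)$ for each class $W$.

Let $L\leq T$ be generated by the transvections between equivalent vertices. It is the block diagonal group $\prod_W\SL(|W|,\Z)$, and it is bounded because no class has size two. Any element of $T$ can be written as $\ell m$, where $\ell\in L$ and $m=(m_{ji})\in T$ is lower unitriangular. Multiplying elementary matrices gives
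\[
m=\prod_i\ \prod_{j>i,\ v_i\leq v_j}\bigl(R_{v_i}^{v_j}\bigr)^{m_{ji}},
\]
with $i$ increasing from left to right. Thus $T$ is the product of $L$ and finitely many cyclic groups, each bounded by Step~1.

\begin{step}
The group $P$ is bounded.
\end{step}

\noindent By Lemma~\ref{lem:noSIL}(ii), $P$ is abelian, so its elliptic elements form a subgroup. Let $y\leq x$ be distinct vertices and let $D$ be a $y$--component. We claim that $\pi^x_D$ is elliptic. If $x\notin D$, this follows from Step~1 and \eqref{eq:conjugation}, with $R=R_y^x$. If $x\in D$, let $E$ be the union of the other $y$--components. Then $\pi^x_E$ is elliptic by \eqref{eq:conjugation}, and $\pi^x_{\{y\}}$ is elliptic by \eqref{eq:singleton}. Since $\lk(y)\subseteq\st(x)$, the product $\pi^x_D\,\pi^x_E\,\pi^x_{\{y\}}$ is the inner automorphism $\pi^x_\Gamma$. This proves the claim.

By (A2$'$), every partial conjugation now has a non-zero power that is elliptic, and so is elliptic itself. The abelian group $P$ is the product of the finitely many cyclic groups that they generate. Hence $P$ is bounded, and the proof is complete.
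\end{proof}

\end{document}
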